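\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Contention Resolution for Sparse Packing via Exact Selection:\\ Tightness for Knapsack and for the Column-sparse Integrality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We round packing programs in which each item appears in at most $k$ constraints. Our method is exact selection in continuous time, which MacRury and Ma introduced for matchings. We extend it to items with arbitrary sizes by giving each item its own arrival law and its own selection function. This yields a $(1-\sfe^{-2k})/(2k)$-selectable contention resolution scheme for every $k$. For $k=1$, the knapsack constraint, the guarantee is $(1-\sfe^{-2})/2\approx0.432$. This is \textit{tight}, and improves on the $1/3$ of Ma, MacRury and Stein. Next, we apply exact selection at extreme points and prove that the natural linear relaxation has integrality gap \textit{exactly} $2k-1$ for every $k\ge2$. The upper bound comes with a deterministic polynomial-time algorithm. It matches the lower bound of Bansal, Korula, Nagarajan and Srinivasan, and improves on the $2k+o(k)$ of Brubach, Sankararaman, Srinivasan and Xu, which needed a stronger relaxation.
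\end{abstract}

\section{Introduction}

A packing integer program asks for a heaviest set of items that respects several capacities at once. There is a set $V$ of $n$ items with weights $w_j\ge 0$, and there are $m$ constraints, or \textit{rows}, each of capacity $1$. Item $j$ has size $s_{ij}\in[0,1]$ in row $i$. A set $I\subseteq V$ is \textit{feasible} if $\sum_{j\in I}s_{ij}\le1$ for every $i$. The natural relaxation maximizes $w\cdot x$ over
\begin{equation}\label{eqn:polytope}
\cP:=\Big\{x\in[0,1]^V:\ \sum_{j\in V}s_{ij}x_j\le1\ \text{ for all } i\Big\}.
\end{equation}
The program is \textit{$k$-column-sparse} if each item has positive size in at most $k$ rows. This class contains knapsack ($k=1$), demand matching ($k=2$) and matching in hypergraphs of rank $k$. We study two measures of the loss incurred in rounding a point of $\cP$.

\textbf{Integrality gap}. The integrality gap is the supremum, over instances, of the ratio between the fractional and integral optima. Pritchard and Chakrabarty \cite{PC11} bounded it by $O(k^2)$. Bansal et al.\ \cite{BKNS12} proved an upper bound of $8k$ and a lower bound of $2k-1$. For a relaxation with extra constraints on large items, they obtained $\sfe k+o(k)$, which Brubach et al.\ \cite{BSSX20} improved to $2k+o(k)$. Parekh \cite{Par11} showed that the gap is $3$ when $k=2$. To our knowledge, its value was not known for any $k\ge3$, and for large $k$ it was not known even asymptotically for the relaxation \eqref{eqn:polytope}.

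\textbf{Contention resolution schemes (CRS)}. Given $x\in\cP$, let each item $j$ be \textit{active} independently with probability $x_j$. A CRS \cite{CVZ14} knows $x$ and selects a feasible set of active items. It is \textit{$\alpha$-selectable} if it selects each $j$ with probability at least $\alpha x_j$, for every instance and every $x$ under consideration. For knapsack, Jiang, Ma and Zhang \cite{JMZ22} gave a $1/(3+\sfe^{-2})\approx0.319$-selectable online scheme, and showed that no scheme beats $(1-\sfe^{-2})/2$. Ma, MacRury and Stein \cite{MMS25} raised the guarantee to $1/3$, and noted that nothing better was known even offline.

\textbf{Free-order arrivals}. An \textit{offline} CRS sees the whole active set before deciding. Our schemes need less. A \textit{free-order} CRS picks a possibly random order of the items, learns the state of each item when its turn comes, and must decide on it immediately. Every free-order CRS is also an offline CRS.

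\subsection{Framework: Exact Selection along a Designed Schedule}\label{sec:framework}

MacRury and Ma \cite{MM24} design schemes for matchings by prescribing the outcome first. They fix a selection function $c$, and accept an active, feasible element arriving at time $t$ with probability
\[
c(t)\big/\,\bP[\text{the element is feasible}\mid\text{it arrives at time }t].
\]
An active element arriving at time $t$ is then selected with probability exactly $c(t)$, provided this ratio is at most $1$. They verify the proviso by induction on time. Because all earlier selection probabilities are known exactly, a union bound gives a lower bound on feasibility at time $t$.

With sizes, an item can be blocked by many others jointly, so the union bound needs a replacement. Suppose that a set $I$ blocks $j$ in row $i$. Then $I$ contains at least one item of that row, so the sum of $s_{ij}+s_{ih}$ over the items $h\in I$ of that row exceeds $1$. Let $a_{jh}$ be the sum of $s_{ij}+s_{ih}$ over the rows shared by $j$ and $h$. If each $h$ has been selected with probability exactly $x_hC_h$, then
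\begin{equation}\label{eqn:introBlock}
\bP[j\text{ is blocked}]\le\sum_h a_{jh}x_hC_h .
\end{equation}
Call $\sum_ha_{jh}x_h$ the \textit{degree} of $j$. A single degree can be arbitrarily large. However, the $x$-weighted \textit{average} degree is at most $2k$ within every subset of items (Lemma~\ref{lem:average}). Two warm-ups show how we use this.

\textbf{A fixed order: $1/(2k+1)$-selectable CRS [New]}. Some item has degree at most $2k$. Put it last, and order the remaining items recursively. With the constant target $c=1/(2k+1)$, inequality \eqref{eqn:introBlock} shows that each item fits with probability at least $1-2kc=c$. Exact selection is therefore possible, and the integrality gap of \eqref{eqn:polytope} is at most $2k+1$.

\textbf{Bounded degrees: the integral equation}. Suppose that all degrees were at most $2k$, and ignore for now the effect of conditioning on an arrival time. Uniform arrival times in $[0,1]$ would then lead to the equation $c(t)=1-2k\int_0^tc(y)\,dy$, which appears in \cite{MM24} for graphs with $2$ in place of $2k$. Its solution is $c(t)=\sfe^{-2kt}$, and the resulting guarantee is $\alpha(2k)$, where
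\[
\alpha(D):=\frac{1-\sfe^{-D}}{D}.
\]
We will reach this value without any bound on individual degrees.

\subsection{Results for Column-sparse Packing}\label{sec:results}

\begin{theorem}\label{thm:sparse}
For every $k\ge1$, there is an $\alpha(2k)$-selectable free-order CRS for $k$-column-sparse packing programs.
\end{theorem}

The case $k=1$ comes from a separate, explicit scheme, which handles every value of the expected load.

\begin{theorem}\label{thm:knapsack}
Fix $b>0$. For one row with sizes $s_j\in[0,1]$, and vectors $x\in[0,1]^V$ with $\sum_js_jx_j\le b$, there is an $\alpha(2b)$-selectable free-order CRS. Selectability $(1-\eps)\alpha(2b)$ is attainable in time polynomial in the input and $1/\eps$.
\end{theorem}

When the selected items need not be active, we can save one more unit.

\begin{theorem}\label{thm:gap}
Let $k\ge2$. For every $k$-column-sparse program and every $x\in\cP$, there is a random feasible set containing each item $j$ with probability exactly $x_j/(2k-1)$. Moreover, a deterministic polynomial-time algorithm finds a feasible set of weight at least $\frac1{2k-1}\max_{x\in\cP}w\cdot x$.
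\end{theorem}

The negative results below use the instances of \cite{JMZ22} and \cite{BKNS12}. We include the short proofs for completeness.

\begin{theorem}\label{thm:hardness}
In the setting of Theorem~\ref{thm:knapsack}, no offline CRS is better than $\alpha(2b)$-selectable. For $k\ge2$, the integrality gap is at least $2k-1$, and no offline CRS is better than $\alpha(2k-1)$-selectable.
\end{theorem}

Thus the optimal selectability for knapsack is $(1-\sfe^{-2})/2$, both offline and in free order, and the integrality gap is exactly $2k-1$ for all $k\ge2$.

\begin{remark}
The instance with gap $2k-1$ also satisfies the extra constraints used in \cite{BKNS12,BSSX20}, namely $\sum_{j:s_{ij}>1/2}x_j\le1$. The stronger relaxation therefore has gap exactly $2k-1$ as well.
\end{remark}

\begin{remark}
For $k\ge2$, we only place the optimal selectability between $\alpha(2k)$ and $\alpha(2k-1)$, and we make no claim about the running time of the scheme in Theorem~\ref{thm:sparse}. Our sizes are deterministic, whereas \cite{JMZ22,MMS25} also allow random sizes. We do not claim that our schemes are monotone in the sense of \cite{CVZ14}.
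\end{remark}

\subsection{Techniques for Column-sparse Packing}

\textbf{Designing the arrival times (Theorem~\ref{thm:sparse})}. Let $x_jC_j(t)$ be the probability that $j$ is selected by time $t$, and let $d_j(t)$ be the right side of \eqref{eqn:introBlock}. Raising $C_j$ by $\eta$ at time $t$ uses up $\eta/(1-d_j(t))$ of the arrival probability of $j$. We need a monotone path from $0$ to $\alpha(2k)\one$ along which no item uses more than $1$. We build it backwards, by continuous induction. Each item holds a budget for the blocking it has yet to suffer, and every subset must be able to pay for its internal conflicts. Uncrossing the tight subsets shows that the path can always be extended.

\textbf{Two phases for knapsack (Theorem~\ref{thm:knapsack})}. We first choose large items of total activeness about $2b$, and select at most one of them by exact selection in continuous time. Every remaining item is small enough that exactness, combined with Markov's inequality, leaves it room with probability at least $1/2$.

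\textbf{From $2k+1$ to $2k-1$ (Theorem~\ref{thm:gap})}. We replace $a_{jh}$ by sharper blocking coefficients, and show that every extreme point has an item of degree at most $2k-1$. The main step is a quadratic inequality for a single row. It does not hold pair by pair, but the deficit is dominated by a positive semidefinite kernel. We combine it with the fact that an extreme point has at least as many tight rows as fractional items.

\subsection{Further Discussion of Related Work}

\textbf{Exact selection}. For a fixed arrival order, exact selection is used by Ezra et al.\ \cite{EFGT20} for matchings and by \cite{JMZ22,MMS25} for knapsack. From \cite{MM24} we take its continuous-time form, the step of removing the conditioning on an arrival time, and the use of discretization and sampling. The first phase of our knapsack scheme is the rank-one scheme of Lee and Singla \cite{LS18}, which \cite{MM24} rederive from their framework. Peng and Tang \cite{PT22} design arrival times for the single-item prophet inequality with order selection.

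\textbf{Iterative packing and local ratio}. Inserting an item of low degree into a distribution over feasible sets is the iterative packing method of Parekh \cite{Par11}. He also obtains the ratio $2k$ when each item has the same size in all of its rows. The algorithmic counterpart is the fractional local ratio method of Bar-Yehuda et al.\ \cite{BHNSS06}, who likewise find a low-degree item by averaging over pairs. Counting tight rows at an extreme point goes back to work on hypergraph matching \cite{FKS93,CL12}. Our contribution to Theorem~\ref{thm:gap} is the proof that a low-degree item exists for arbitrary sizes.

\textbf{Other schemes}. Chekuri, Vondr\'ak and Zenklusen \cite{CVZ14} give a monotone $1/(8k)$-selectable scheme for \eqref{eqn:polytope}. For knapsack, Feldman, Svensson and Zenklusen \cite{FSZ21} give a greedy online scheme, and Aminian, Niazadeh and Nuti \cite{ANN26} give a $1/4$-selectable scheme whose output distribution does not depend on the order.

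\section{Notation and Preliminaries}

Let $N(j):=\{i:s_{ij}>0\}$, so that $|N(j)|\le k$, and let $V_i:=\{j:s_{ij}>0\}$. Write $S_j:=\sum_is_{ij}$ and $x(U):=\sum_{j\in U}x_j$. We delete items with $x_j=0$ throughout. An item $j\notin I$ \textit{fits} with $I$ if $I\cup\{j\}$ is feasible.

For $s,t\in(0,1]$, define
\[
\phi(s,t):=\begin{cases}1&\text{if }s+t\ge1,\\ t/(1-s)&\text{if }s+t<1.\end{cases}
\]
Note that $\phi(s,t)\le s+t$, and that $\phi(s,t)\le t/(1-s)$ whenever $s<1$. The \textit{blocking coefficients} and the \textit{congestion} of $j$ are
\[
\pi_{jj}:=1,\qquad \pi_{jh}:=\sum_{i\in N(j)\cap N(h)}\phi(s_{ij},s_{ih})\quad(h\ne j),\qquad B_j:=\sum_{h\in V}\pi_{jh}x_h .
\]

\begin{lemma}\label{lem:block}
Let $I$ be feasible. If $j\in I$, or if $j$ does not fit with $I$, then $\sum_{h\in I}\pi_{jh}\ge1$.
\end{lemma}
\begin{proof}
The case $j\in I$ is immediate. Otherwise, some row $i\in N(j)$ has $\sum_{h\in I\cap V_i}s_{ih}>1-s_{ij}\ge0$. If some $h\in I\cap V_i$ has $s_{ij}+s_{ih}\ge1$, then $\pi_{jh}\ge1$. If not, then $s_{ij}<1$, and row $i$ contributes $\sum_{h\in I\cap V_i}s_{ih}/(1-s_{ij})>1$.
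\end{proof}

Set $R_j:=\sum_{i\in N(j)}s_{ij}/(1-s_{ij})$, which is infinite if some $s_{ij}=1$.

\begin{lemma}\label{lem:crude}
Let $x\in\cP$. If $x_j=1$, then $B_j\le k+1$. If $x_j<1$, then $B_j\le x_j+k+(1-x_j)R_j$.
\end{lemma}
\begin{proof}
A row in which $j$ has size $s<1$ contributes at most $\frac{1-sx_j}{1-s}=1+(1-x_j)\frac s{1-s}$ to $B_j-x_j$. Now suppose that $j$ has size $1$ in some row. If $x_j=1$, that row contains no other item. If $x_j<1$, the claimed bound is infinite.
\end{proof}

For all $j,h\in V$, including $j=h$, let $a_{jh}:=\sum_{i\in N(j)\cap N(h)}(s_{ij}+s_{ih})$. These coefficients are symmetric, $a_{jj}=2S_j$, and $\pi_{jh}\le a_{jh}$ for $h\ne j$.

\begin{lemma}\label{lem:average}
If $x\in\cP$ and $U\subseteq V$, then $\sum_{j,h\in U}a_{jh}x_jx_h\le2k\,x(U)$.
\end{lemma}
\begin{proof}
The left side equals $2\sum_i\big(\sum_{j\in U\cap V_i}s_{ij}x_j\big)\,x(U\cap V_i)$, which is at most $2\sum_ix(U\cap V_i)\le2k\,x(U)$.
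\end{proof}

\section{General Framework for Proving Theorem~\ref{thm:sparse}}\label{sec:general}

When $k=1$, the rows have disjoint item sets, so it suffices to apply Theorem~\ref{thm:knapsack} with $b=1$ to each row. In this section we assume $k\ge2$.

A \textit{schedule} is a finite list of steps $\ell=1,\dots,T$. Step $\ell$ has an item $j(\ell)$, an arrival probability $p_\ell>0$ and a target $c_\ell>0$. For each item, the arrival probabilities of its steps must sum to at most $1$. Define
\[
C_j(\ell):=\sum_{\ell'<\ell:\ j(\ell')=j}p_{\ell'}c_{\ell'} .
\]

\begin{algorithm}[H]
\caption{Exact selection along a schedule}\label{alg:schedule}
\begin{algorithmic}[1]
\State Each item $j$ independently draws $Y_j$, equal to each of its steps $\ell$ with probability $p_\ell$, and to $\infty$ otherwise.
\State $I\gets\emptyset$
\For{$\ell=1,\dots,T$}
\State Let $j=j(\ell)$ and $q_\ell=\bP[j\text{ fits with }I\text{ at the start of step }\ell\mid Y_j=\ell]$.
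\If{$Y_j=\ell$, $j$ is active, and $j$ fits with $I$}
\State Add $j$ to $I$ independently with probability $\min\{1,c_\ell/q_\ell\}$.
\EndIf
\EndFor
\State \Return $I$
\end{algorithmic}
\end{algorithm}

The number $q_\ell$ is determined by the rules of the earlier steps, and does not depend on the realized run. Algorithm~\ref{alg:schedule} is a free-order CRS, in which items with $Y_j=\infty$ come last and are rejected.

\begin{lemma}[Exact selection]\label{lem:exact}
Suppose that every step $\ell$, with $j=j(\ell)$, satisfies
\begin{equation}\label{eqn:valid}
c_\ell\le1-\sum_{h\in V}\pi_{jh}x_hC_h(\ell).
\end{equation}
Then, for all $\ell\le T+1$, each item $h$ is selected before step $\ell$ with probability exactly $x_hC_h(\ell)$.
\end{lemma}
\begin{proof}
The claim holds for $\ell=1$. Assume it for some $\ell\le T$, and let $j=j(\ell)$. Let $I$ be the set selected before step $\ell$. Let $I^{-j}$ be the corresponding set in a parallel run that uses the same randomness and the same numbers $q_{\ell'}$, but skips all steps of $j$. The set $I^{-j}$ is independent of $Y_j$ and of the state of $j$, and it equals $I$ whenever $j\notin I$. In particular, it equals $I$ when $Y_j=\ell$, so $q_\ell=\bP[j\text{ fits with }I^{-j}]$.

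If $j$ does not fit with $I^{-j}$, then either $j\in I$ or $j$ does not fit with $I$. By Lemma~\ref{lem:block} and the induction hypothesis,
\[
1-q_\ell\le\bE\Big[\sum_{h\in I}\pi_{jh}\Big]=\sum_h\pi_{jh}x_hC_h(\ell)\le1-c_\ell .
\]
Hence $c_\ell\le q_\ell$, and step $\ell$ selects $j$ with probability $p_\ell\, x_j\, q_\ell\,(c_\ell/q_\ell)=x_jp_\ell c_\ell$.
\end{proof}

Put $D:=2k$ and $\alpha:=\alpha(D)$, so that $D\alpha=1-\sfe^{-D}<1$. Call an item \textit{heavy} if $S_j>1/2$ and \textit{light} otherwise, and let $J$ be the set of heavy items. For $j,h\in J$ we have $\pi_{jh}\le a_{jh}$, now also when $j=h$. For $z\in[0,\alpha]^J$, let
\[
d_j(z):=\sum_{h\in J}a_{jh}x_hz_h .
\]
The next lemma describes the selection probabilities of the heavy items, with time running backwards. We prove it in Section~\ref{sec:descent}.

\begin{lemma}[Continuous induction]\label{lem:descent}
There is a Lipschitz, coordinatewise nonincreasing path $z:[0,\tau]\to[0,\alpha]^J$ from $\alpha\one$ to $0$ such that, for all $j\in J$ and $t\in[0,\tau]$,
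\begin{equation}\label{eqn:majorize}
\int_0^td_j(z(y))\,|z_j'(y)|\,dy\le\frac D2\big(\alpha^2-z_j(t)^2\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
For $j\in J$ and $u\in[0,\alpha)$, let $t_j(u)$ be the last time at which $z_j=u$, and let $\delta_j(u):=d_j(z(t_j(u)))$. The function $t_j$ is decreasing, so $\delta_j$ is nondecreasing. After a change of variables, \eqref{eqn:majorize} reads
\begin{equation}\label{eqn:tails}
\int_u^\alpha\delta_j(v)\,dv\le\int_u^\alpha Dv\,dv\qquad\text{for all }u\in[0,\alpha).
\end{equation}
By monotonicity, this gives $\delta_j(u)\le D\alpha<1$. Convexity of $v\mapsto1/(1-v)$ gives
\[
\frac1{1-Du}\ge\frac1{1-\delta_j(u)}+\frac{Du-\delta_j(u)}{(1-\delta_j(u))^2}.
\]
The weight $(1-\delta_j(u))^{-2}$ is bounded, positive and nondecreasing, so it is a nonnegative mixture of indicators of intervals with right endpoint $\alpha$. By \eqref{eqn:tails}, the last term therefore has a nonnegative integral over $[0,\alpha)$. Hence
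\begin{equation}\label{eqn:mass}
\int_0^\alpha\frac{du}{1-\delta_j(u)}\le\int_0^\alpha\frac{du}{1-Du}=1 .
\end{equation}

We now discretize. Fix an integer $K\ge2$ and let $\eta:=\alpha/K$. For each $j\in J$ and $r=1,\dots,K-1$, create a step $(j,r)$ with target $c=1-\delta_j(r\eta)$ and arrival probability $\eta/c$. This probability is at most the integral of $1/(1-\delta_j)$ over $[r\eta,(r+1)\eta)$. By \eqref{eqn:mass}, the arrival probabilities of $j$ sum to at most $1$.

List these steps in nonincreasing order of $t_j(r\eta)$. If $(h,r')$ precedes $(j,r)$, then $z_h(t_j(r\eta))\ge r'\eta$. Each step of $h$ raises $C_h$ by $\eta$, so at step $(j,r)$ we have $C_h\le z_h(t_j(r\eta))$ for all $h\in J$. The sum in \eqref{eqn:valid} is thus at most $\delta_j(r\eta)$, and \eqref{eqn:valid} holds.

Finally, append one step for each light item $j$, with arrival probability $1$ and target $\alpha$. All sizes of $j$ are at most $1/2$, so $R_j\le2S_j\le1$, and Lemma~\ref{lem:crude} gives $B_j-x_j\le k+1$. At this step $C_j=0$ and $C_h\le\alpha$ for all $h$. Condition \eqref{eqn:valid} follows, because $(k+2)\alpha\le2k\alpha<1$.

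By Lemma~\ref{lem:exact}, each item $j$ is selected with probability at least $(1-1/K)\alpha x_j$. There are finitely many deterministic free-order schemes for the given instance, so the attainable vectors of selection probabilities form a polytope. This set is closed, and letting $K\to\infty$ completes the proof.
\end{proof}

\subsection{Proving Lemma~\ref{lem:descent}}\label{sec:descent}

A \textit{descent} is a coordinatewise nonincreasing path $z:[0,\tau]\to[0,\alpha]^J$, parametrized so that $\sum_j(\alpha-z_j(t))=t$. It starts at $\alpha\one$ and is $1$-Lipschitz in each coordinate. For $j\in J$ and $U\subseteq J$, define the budget of $j$ and the internal conflict of $U$ by
\[
\beta_j(t):=\frac D2\alpha^2-\int_0^td_j(z(y))\,|z_j'(y)|\,dy,\qquad F_U(z):=\frac12\sum_{j,h\in U}a_{jh}x_jx_hz_jz_h .
\]
A descent is \textit{admissible} if, at all times,
\begin{align}
\beta_j&\ge\tfrac D2z_j^2&&\text{for all }j\in J,\label{eqn:A1}\\
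\sum_{j\in U}x_j\beta_j&\ge F_U(z)&&\text{for all }U\subseteq J.\label{eqn:A2}
\end{align}
Condition \eqref{eqn:A1} is the same as \eqref{eqn:majorize}, so we need an admissible descent that ends at $0$.

The descent with $\tau=0$ is admissible by Lemma~\ref{lem:average}. Order admissible descents by extension. The union of a chain extends continuously to its endpoint, and both conditions pass to the limit. By Zorn's lemma there is a maximal admissible descent. Let $(z,\beta)$ be its final state, and suppose that $J^+:=\{j:z_j>0\}$ is nonempty. We will extend the descent, which is a contradiction.

It suffices to maintain \eqref{eqn:A2} for subsets of $J^+$, since an item outside $J^+$ adds $x_j\beta_j\ge0$ to the left side and nothing to the right. Call a subset of $J^+$ \textit{tight} if \eqref{eqn:A2} holds for it with equality. The empty set is tight. Let $W$ be inclusion-maximal among the tight \textit{proper} subsets of $J^+$, and put $U:=J^+\setminus W$. For disjoint sets $X$ and $X'$, write
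\[
\kappa(X,X'):=\sum_{j\in X,\ h\in X'}a_{jh}x_jx_hz_jz_h\ge0 .
\]

\textbf{Lowering one coordinate of $U$ preserves \eqref{eqn:A2}}. Let $j\in U$, and let $X\ni j$ be tight. We have
\[
F_{X\cup W}+F_{X\cap W}=F_X+F_W+\kappa(X\setminus W,W\setminus X).
\]
Apply \eqref{eqn:A2} to the two sets on the left, and use the tightness of $X$ and $W$. It follows that $X\cup W$ is tight and that $\kappa(X\setminus W,W\setminus X)=0$. By maximality, $X\cup W=J^+$. Hence $a_{jh}=0$ for every $h\in J^+\setminus X$.

Now lower $z_j$ alone. For a tight set $X\ni j$, both sides of \eqref{eqn:A2} fall at the same rate $x_jd_j(z)$. Sets that do not contain $j$ are unaffected. Sets that are not tight satisfy \eqref{eqn:A2} for a short time by continuity.

\textbf{Case 1: some $j\in U$ has $\beta_j>\frac D2z_j^2$ or $d_j(z)<Dz_j$}. As $z_j$ is lowered, the two sides of \eqref{eqn:A1} fall at rates $d_j(z)$ and $Dz_j$. So \eqref{eqn:A1} also persists for a short time, and the descent can be extended.

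\textbf{Case 2: every $j\in U$ has $\beta_j=\frac D2z_j^2$ and $d_j(z)\ge Dz_j$}. Using \eqref{eqn:A2} for $J^+$ and the tightness of $W$,
\begin{align*}
\frac D2\sum_{j\in U}x_jz_j^2=\sum_{j\in U}x_j\beta_j&\ge F_{J^+}-F_W\\
&=\frac12\sum_{j\in U}x_jz_jd_j(z)+\frac12\kappa(U,W)\ \ge\ \frac D2\sum_{j\in U}x_jz_j^2 .
\end{align*}
Equality holds throughout. Thus $\kappa(U,W)=0$, and $d_j(z)=Dz_j$ for all $j\in U$.

Multiply all coordinates in $U$ by a common factor $\gamma$ that decreases from $1$ to $0$. Along this path, $d_j=Dz_j$ and $\beta_j=\frac D2z_j^2$ continue to hold on $U$, which gives \eqref{eqn:A1}. For any $X\subseteq J^+$ we have $F_X=F_{X\cap U}+F_{X\cap W}$. Both sides of \eqref{eqn:A2} for $X\cap U$ are multiplied by $\gamma^2$, and both sides for $X\cap W$ are unchanged. Hence \eqref{eqn:A2} holds as well, and again the descent can be extended. \qed

\section{Proving Theorem~\ref{thm:knapsack}}\label{sec:knapsack}

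In this section $\alpha:=\alpha(2b)$. We will use that
\begin{equation}\label{eqn:room}
1-\alpha b\ge\max\{\alpha,1/2\}.
\end{equation}
Indeed, $1-\alpha b=(1+\sfe^{-2b})/2$, and this is at least $\alpha$ because $\tanh b\le b$.

\begin{algorithm}[H]
\caption{Two-phase knapsack CRS}\label{alg:knapsack}
\begin{algorithmic}[1]
\State $H\gets\emptyset$. Scan the items by nonincreasing size, adding $j$ to $H$ whenever $x(H)+x_j\le2b$.
\State Draw a uniform time $Y_j\in[0,1]$ for each $j\in H$, and an exponential time $Y$ of rate $2b-x(H)$, all independently. If the rate is $0$, set $Y=\infty$.
\For{$j\in H$ in increasing order of $Y_j$}\Comment{Phase 1}
\If{$j$ is active, $Y_j<Y$, and nothing has been selected}
\State Select $j$ with probability $\sfe^{-x_jY_j}$.
\EndIf
\EndFor
\For{$j\notin H$ in any fixed order}\Comment{Phase 2}
\State Let $q_j$ be the probability that $j$ fits when its turn comes.
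\State If $j$ is active and fits, select it with probability $\min\{1,\alpha/q_j\}$.
\EndFor
\end{algorithmic}
\end{algorithm}

Phase 1 is exact selection with the selection function $c(t)=\sfe^{-2bt}$. To see this, draw the coin of each $h\in H$ in advance. The probability that $h$ arrives before time $t$, is active and passes its coin is $x_h\int_0^t\sfe^{-x_hy}dy=1-\sfe^{-x_ht}$. By independence, $j\in H$ is selected with probability
\begin{equation}\label{eqn:phaseOne}
x_j\int_0^1\sfe^{-x_jt}\,\sfe^{-(2b-x(H))t}\prod_{h\in H\setminus\{j\}}\sfe^{-x_ht}\,dt=x_j\int_0^1\sfe^{-2bt}dt=\alpha x_j .
\end{equation}

\begin{lemma}\label{lem:phaseTwo}
Let $j\notin H$. If each item $h$ processed before $j$ is selected with probability at most $\alpha x_h$, then $q_j\ge1-\alpha b$.
\end{lemma}
\begin{proof}
Write $s:=s_j$, and let $H'$ be the value of $H$ at the moment $j$ was scanned. Every item of $H'$ has size at least $s$, and $x(H')+x_j>2b$. The load bound gives $s\,(x(H')+x_j)\le b$, so $s<1/2$.

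Let $L$ be the total size selected before the turn of $j$. By assumption, $\bE[L]\le\alpha(b-sx_j)$. Let $\mathcal{H}$ be the event that an item of $H'$ is selected. Phase 1 selects at most one item, so \eqref{eqn:phaseOne} gives $\bP[\mathcal{H}]=\alpha x(H')$. In every outcome,
\[
L\ge s\,\one_{\mathcal{H}}+(1-2s)\,\one_{\{L>1-s\}} .
\]
Taking expectations,
\[
(1-2s)(1-q_j)\le\alpha\big(b-s\,(x_j+x(H'))\big)\le\alpha b\,(1-2s).
\]
Dividing by $1-2s>0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knapsack}]
We show by induction that each item $j$ is selected with probability exactly $\alpha x_j$. For $j\in H$ this is \eqref{eqn:phaseOne}. For $j\notin H$, Lemma~\ref{lem:phaseTwo} and \eqref{eqn:room} give $q_j\ge\alpha$. Whether $j$ fits is independent of whether it is active, so it is selected with probability $x_jq_j(\alpha/q_j)=\alpha x_j$. The polynomial-time version is in Appendix~\ref{app:sampling}.
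\end{proof}

\section{Proving Theorem~\ref{thm:gap}}\label{sec:gap}

The theorem rests on the following property of extreme points.

\begin{lemma}\label{lem:good}
Let $k\ge2$ and $V\ne\emptyset$. If $x$ is an extreme point of $\cP$ with all coordinates positive, then some item $j$ has $B_j\le2k-1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gap} using Lemma~\ref{lem:good}]
We induct on the number of items, the empty instance being trivial. By taking mixtures, we may assume that $x$ is an extreme point. If it has a zero coordinate, we delete that item and apply the induction hypothesis. Otherwise, choose $j$ by Lemma~\ref{lem:good}.

By induction, there is a random feasible set $I\subseteq V\setminus\{j\}$ containing each $h\ne j$ with probability exactly $x_h/(2k-1)$. By Lemma~\ref{lem:block}, the probability $q$ that $j$ fits with $I$ satisfies
\[
q\ge1-\frac{B_j-x_j}{2k-1}\ge\frac{x_j}{2k-1}.
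\]
When $j$ fits, add it with probability $x_j/((2k-1)q)$. This gives $j$ the required probability and leaves the others unchanged. The deterministic algorithm is in Appendix~\ref{app:local}.
\end{proof}

\subsection{Proving Lemma~\ref{lem:good}}

We use one inequality about a row and one about an item. Both are proved in Section~\ref{sec:inequalities}. Write
\[
\psi(s):=\phi(s,s)=\min\Big\{1,\frac s{1-s}\Big\},\qquad g(s):=2-2s+\psi(s).
\]

\begin{lemma}[Row inequality]\label{lem:row}
If $s_j\in(0,1]$, $x_j\ge0$ and $\sum_js_jx_j\le1$, then
\[
\sum_{j,h}x_jx_h\,\phi(s_j,s_h)\le\sum_jx_j\,g(s_j),
\]
where the left side includes the terms with $j=h$.
\end{lemma}

\begin{lemma}[Item inequality]\label{lem:item}
Let $k\ge2$, $x\in(0,1)$, $d\le k$ and $s_1,\dots,s_d\in(0,1]$. Put $S:=\sum_is_i$, $A:=\sum_i\psi(s_i)$ and $R:=\sum_is_i/(1-s_i)$. If $R>1+\frac{k-2}{1-x}$, then
\[
2S-(1-x)A-1-x\ \ge\ \frac2{k-1}\Big(S-\frac1x\Big).
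\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Suppose that $B_j>2k-1$ for every $j$. Since $2k-1\ge k+1$, Lemma~\ref{lem:crude} shows that every item has $x_j<1$ and $R_j>1+\frac{k-2}{1-x_j}$. All coordinates of the extreme point $x$ are thus fractional, so at least $n$ rows are tight. Summing the loads of all rows gives
\begin{equation}\label{eqn:count}
\sum_jx_jS_j\ge n .
\end{equation}

Apply Lemma~\ref{lem:row} to row $i$, and subtract the diagonal terms $x_j^2\psi(s_{ij})$:
\[
\sum_{\substack{j,h\in V_i\\ j\ne h}}x_jx_h\,\phi(s_{ij},s_{ih})\le\sum_{j\in V_i}x_j\big(2-2s_{ij}+(1-x_j)\psi(s_{ij})\big).
\]
Let $A_j:=\sum_{i\in N(j)}\psi(s_{ij})$. Summing over the rows and using $|N(j)|\le k$,
\[
\sum_jx_jB_j\le\sum_jx_j\big(x_j+2k-2S_j+(1-x_j)A_j\big).
\]
Lemma~\ref{lem:item} applies to every item. Together with \eqref{eqn:count}, it gives
\begin{align*}
\sum_jx_j\big(B_j-(2k-1)\big)&\le-\sum_jx_j\big(2S_j-(1-x_j)A_j-1-x_j\big)\\
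&\le-\frac2{k-1}\sum_j(x_jS_j-1)\ \le\ 0 .
\end{align*}
Every term on the left is positive, which is a contradiction.
\end{proof}

\subsection{Proving Lemmas~\ref{lem:row} and~\ref{lem:item}}\label{sec:inequalities}

\begin{proof}[Proof of Lemma~\ref{lem:row}]
Define
\[
M(s,t):=s\,g(t)+t\,g(s)-\phi(s,t)-\phi(t,s).
\]
Since $g\ge0$ and $\sum_js_jx_j\le1$, it suffices to show that $\sum_{j,h}x_jx_hM(s_j,s_h)\ge0$.

Call $s$ \textit{big} if $s>1/2$ and \textit{small} otherwise. Let $\sigma(s)=1$ for big $s$ and $\sigma(s)=-1$ for small $s$, and let $\bar s:=\min\{s,1-s\}$. For $u,v\in[0,1/2]$, consider the Brownian bridge kernel
\[
\Gamma(u,v):=\min\{u,v\}-2uv=\int_0^{1/2}\big(\one_{\{r\le u\}}-2u\big)\big(\one_{\{r\le v\}}-2v\big)\,dr .
\]
The integral shows that $\Gamma$ is positive semidefinite, and hence so is $\sigma(s)\sigma(t)\Gamma(\bar s,\bar t)$. It therefore suffices to prove that
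\begin{equation}\label{eqn:kernel}
M(s,t)\ge2\,\sigma(s)\sigma(t)\,\Gamma(\bar s,\bar t).
\end{equation}
Write $u=\bar s$ and $v=\bar t$. Note that $g(s)=1+2u$ for big $s$, and $g(s)=2-2u+\frac u{1-u}$ for small $s$.

\textit{Both big.} Here $M=(1-u)(1+2v)+(1-v)(1+2u)-2=u+v-4uv\ge2\Gamma(u,v)$.

\textit{Both small.} Here $\phi(s,t)=\frac v{1-u}$ and $\phi(t,s)=\frac u{1-v}$. Since $\frac{uv-u}{1-v}=-u$ and $\frac{uv-v}{1-u}=-v$, we again get $M=u+v-4uv\ge2\Gamma(u,v)$.

\textit{One of each.} By symmetry, let $s=1-u$ be big and $t=v$ be small. Then
\[
M=2-2u-v+4uv+\frac{(1-u)v}{1-v}-\phi(s,t)-\phi(t,s).
\]
If $v\ge u$, both values of $\phi$ equal $1$, and $\frac{1-u}{1-v}\ge1$. Thus $M\ge-2u+4uv=-2\Gamma(u,v)$. If $v<u$, then $\phi(s,t)=\frac vu$ and $\phi(t,s)=\frac{1-u}{1-v}$. Thus $M=1-u-v+4uv-\frac vu$, and
\[
M+2\Gamma(u,v)=(1-u)\Big(1-\frac vu\Big)\ge0 .
\]
This proves \eqref{eqn:kernel} in all cases.
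\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:item}]
Let $\theta:=\frac{k-2}{k-1}$ and $\zeta:=(k-1)x$. We must show that
\[
G:=2\theta S-(1-x)A-1-x+\frac2\zeta\ \ge\ 0 .
\]
Let $\rho_i:=s_i/(1-s_i)$ and $\omega(y):=y/(y+2)$, with $\omega(\infty):=1$. The function $\omega$ is increasing, concave and subadditive on $[0,\infty]$. If $\rho_i\le1$, then $2s_i\ge\rho_i=\psi(s_i)$. If $\rho_i>1$, then $2s_i=\psi(s_i)+\omega(\rho_i-1)$. Summing over $i$ gives $2S\ge A+\omega(R-A)$. Since $\theta-(1-x)=\frac{\zeta-1}{k-1}$, we obtain
\begin{equation}\label{eqn:G}
G\ge\frac{\zeta-1}{k-1}A+\theta\,\omega(R-A)-1-x+\frac2\zeta .
\end{equation}
We have $A\le k$. If we drop the $\omega$ term and substitute $A=k$, the right side of \eqref{eqn:G} becomes
\[
G_0:=\zeta+\frac2\zeta-2-\frac1{k-1}.
\]

\textit{Case $\zeta\le1$.} The coefficient $\frac{\zeta-1}{k-1}$ is nonpositive, so $G\ge G_0$. On $(0,1]$ we have $\zeta+2/\zeta\ge3$, so $G_0\ge0$.

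\textit{Case $\zeta>1$.} Then $k\ge3$ and $1-x<\theta$, so $R_0:=1+\frac{k-2}{1-x}$ exceeds $k$. As $R>R_0>k$, some $\rho_i$ exceeds $1$, and hence $A\in[1,k]$. By \eqref{eqn:G}, we have $G\ge f(A)$, where
\[
f(y):=\frac{\zeta-1}{k-1}\,y+\theta\,\omega(R_0-y)-1-x+\frac2\zeta .
\]
The function $f$ is concave on $[1,k]$, so we only need to check the endpoints. At $y=k$,
\[
f(k)\ge G_0\ge2\sqrt2-\tfrac52>0 .
\]
At $y=1$, we have $\omega(R_0-1)=1-\frac{2(1-x)}{k-2x}$, and therefore
\[
f(1)=\frac{2(1-x)}{k-1}\Big(\frac1x-\frac{k-2}{k-2x}\Big)\ge0 ,
\]
because $\frac1x\ge1\ge\frac{k-2}{k-2x}$.
\end{proof}

\section{Proving Theorem~\ref{thm:hardness}}

Suppose that no two of $n$ items are feasible together, and that each is active with probability $D/n$. An $\alpha$-selectable CRS must then satisfy $\alpha D\le1-(1-D/n)^n$. As $n\to\infty$, the right side tends to $D\alpha(D)$.

For knapsack, give all items size $1/2+\eps$ and take $D=b/(1/2+\eps)$. Letting $n\to\infty$ and then $\eps\to0$ gives the bound $\alpha(2b)$.

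For $k\ge2$, index both items and rows by the integers modulo $2k-1$. In row $i$, item $i$ has size $1$, items $i+1,\dots,i+k-1$ have size $\eps$, and all others have size $0$. Each item lies in $k$ rows. Any two items can be written as $i$ and $i+r$ with $1\le r\le k-1$, and together they overflow row $i$. The vector with all coordinates $1/(1+(k-1)\eps)$ lies in $\cP$. With unit weights, the gap is thus at least $D:=(2k-1)/(1+(k-1)\eps)$, which tends to $2k-1$ as $\eps\to0$.

Finally, replace each item of this instance by many copies that share its fractional value equally. It remains true that no two items are feasible together, so the first paragraph gives the bound $\alpha(2k-1)$. \qed

\appendix
\section{Deferred Proofs}

\subsection{Sampling in Algorithm~\ref{alg:knapsack}}\label{app:sampling}

We follow the sampling approach of \cite{MM24}. Fix $\delta\in(0,1/3)$ and treat the Phase 2 items in order. For item $j$, let $q_j$ be its probability of fitting, given the acceptance probabilities already fixed for earlier items. Let $\hat q_j$ be the fraction of $\lceil2\delta^{-2}\ln(2n/\delta)\rceil$ fresh simulations in which $j$ fits. Fix the acceptance probability of $j$ to be $\min\{1,(1-\delta)\alpha/\hat q_j\}$.

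By Hoeffding's inequality and a union bound, $|\hat q_j-q_j|\le\delta/2$ holds for all $j$ with probability at least $1-\delta$. Fix estimates with this property. Assume inductively that each item $h$ before $j$ is selected with probability at most $\alpha x_h$. Lemma~\ref{lem:phaseTwo} and \eqref{eqn:room} give $q_j\ge\max\{\alpha,1/2\}$. Hence $\hat q_j/q_j\in[1-\delta,1+\delta]$, and $(1-\delta)\alpha/\hat q_j\le1$. It follows that $j$ is selected with probability between $\frac{1-\delta}{1+\delta}\alpha x_j$ and $\alpha x_j$, which continues the induction.

Averaging over the estimates, the selectability is at least $\frac{(1-\delta)^2}{1+\delta}\alpha\ge(1-3\delta)\alpha$. Take $\delta=\eps/3$.

\subsection{The Deterministic Algorithm of Theorem~\ref{thm:gap}}\label{app:local}

We apply the fractional local ratio method \cite{BHNSS06}, allowing weights of either sign. Given an instance with weights $w$, proceed as follows.
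\begin{enumerate}
\item Compute an optimal extreme point $x$ of the relaxation, and delete the items with $x_h=0$. If no item remains, return $\emptyset$.
\item Choose an item $j$ with $B_j\le2k-1$, and set $w'_h:=w_h-w_j\pi_{jh}$ for all $h$.
\item Recursively compute a feasible set $I'$ for the remaining items other than $j$, with weights $w'$.
\item Return $I:=I'\cup\{j\}$ if this set is feasible, and $I:=I'$ otherwise.
\end{enumerate}
After the deletion, $x$ is an extreme point for the smaller instance, so Lemma~\ref{lem:good} provides $j$. Since $x$ is optimal and $x_j>0$, we have $w_j\ge0$.

We show by induction that $w(I)\ge w\cdot x/(2k-1)$. We have $w'_j=0$, and $x$ with its $j$th coordinate removed is feasible for the recursive call. Hence $w'(I)=w'(I')\ge w'\cdot x/(2k-1)$. By Lemma~\ref{lem:block},
\[
w(I)=w'(I)+w_j\sum_{h\in I}\pi_{jh}\ge\frac{w'\cdot x}{2k-1}+w_j\ge\frac{w'\cdot x+w_jB_j}{2k-1}=\frac{w\cdot x}{2k-1}.
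\]

The algorithm solves at most $n$ nontrivial linear programs. The coefficients $\pi_{jh}$ are at most $k$ and have a common denominator of polynomial length. Each level of the recursion therefore adds only polynomially many bits to the weights, and the running time is polynomial.

\end{document}
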